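\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\newcommand\cO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\Spec{\mathrm{Spec}}
\newcommand\Pic{\mathrm{Pic}}

\title[Enriques and K3 surfaces over quadratic rings]{Enriques and K3 surfaces with everywhere good reduction over $\QQ(\sqrt{-7})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schr\"oer has shown that there is no Enriques surface over $\ZZ$. By work of Fontaine and Abrashkin, there is no K3 surface over the integers of a number field of absolute discriminant less than $7$. We construct a smooth projective Enriques surface, with an \'etale K3 double cover, over the integers of $\QQ(\sqrt{-7})$, and more generally of every number field in which $7$ is the square of an ideal. This determines the smallest number field carrying a K3 surface with everywhere good reduction. It also shows that Enriques and K3 surfaces can exist over a ring of integers over which there is no nonzero abelian scheme.
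\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fontaine \cite{F1,F2} and Abrashkin \cite{A} proved that a smooth proper scheme over $\ZZ$ has Hodge numbers $h^{i,j}=0$ for $i\neq j$ and $i+j\leq 3$. This excludes abelian varieties and K3 surfaces. Abrashkin obtained the same vanishing for $i+j\leq 2$ over the integers of $\QQ(\sqrt{-3})$, $\QQ(\sqrt{-1})$ and $\QQ(\sqrt5)$. Enriques surfaces satisfy these restrictions, and Schr\"oer \cite{S1} excluded them over $\ZZ$ by a different method. See \cite{BMP} for a recent account of surfaces over $\ZZ$ and similar rings.

One would like to know where these non-existence theorems stop. Schr\"oer \cite{S2} has used Kummer constructions to produce K3 surfaces with everywhere good reduction over three quadratic fields and over an infinite family of $S_3$-fields. Martin's one-parameter families \cite{M} give Enriques surfaces over localizations of $\ZZ$, and over rings of integers in which a suitable unit equation is soluble. As far as we know, the smallest field carrying a K3 surface with everywhere good reduction had not been determined, and neither kind of surface was known over a ring of integers without abelian schemes. Our main result settles both points.

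\begin{theorem}\label{intromain}
Let $K$ be a number field such that $7\cO_K$ is the square of an ideal, for instance a quadratic field of discriminant divisible by $7$. There are smooth projective $\cO_K$-schemes $X$ and $Y$ and a finite \'etale morphism $Y\to X$ of degree $2$, such that all geometric fibers of $X$ are Enriques surfaces and all geometric fibers of $Y$ are K3 surfaces.
\end{theorem}

This is the case $u=-1$ of Theorem \ref{units} below. The generic fibers are defined over $\QQ$ and do not depend on $K$; equations are given in Example \ref{explicit}. The hypothesis on $K$ is also necessary for these particular surfaces to have everywhere good reduction. Taking $K=\QQ(\sqrt{-7})$, we find that Abrashkin's theorem fails for the first field it does not cover.

\begin{theorem}\label{introsmallest}
The number field of least absolute discriminant over which there is a K3 surface with everywhere good reduction is $\QQ(\sqrt{-7})$. The same holds with K3 surfaces replaced by smooth proper varieties with $h^{2,0}\neq0$, or by irreducible symplectic varieties of any fixed dimension $2n\geq2$. The ring of integers of this field carries a smooth projective surface whose complex fiber is not simply connected, although it carries no nonzero abelian scheme.
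\end{theorem}

We prove this as Theorem \ref{smallest}. The non-existence statements in it are quoted from \cite{A,F2,Sc}.

Our K3 surface is the Kummer surface of $E\times E$, where $E$ has $j$-invariant $-3375$. The Enriques surface is its quotient by Lieberman's involution \cite{MN}. Over $\QQ(\sqrt{-7})$ no form of $E$ has everywhere good reduction, but at each prime some quadratic twist of $E$ has good reduction. The Kummer surface does not change under twisting, so models built from different twists can be glued. The delicate primes are those above $2$. There we use a point of order $2$ on $E$ which stays nonzero in characteristic $2$; it gives both a smooth model of the Kummer surface and a free involution on that model.

The local good reduction of such Kummer surfaces, and the idea of first blowing up an \'etale subgroup of the $2$-torsion, are due to Lazda and Skorobogatov \cite{LS}. We give a direct proof of the case we need, since gluing requires a canonical model. Twists of elliptic curves with a point of order $2$ over imaginary quadratic fields were studied by Setzer \cite{Se} in his search for curves with everywhere good reduction.

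We do not determine the smallest field for Enriques surfaces: Theorem \ref{intromain} and \cite{S1} show only that its absolute discriminant lies between $3$ and $7$.

\section{Review of families of surfaces and their quotients}

Throughout, $S$ is the spectrum of a Dedekind domain with fraction field $K$ of characteristic $0$.

\subsection*{Families of K3 and Enriques surfaces}

Following \cite{BM}, a smooth proper connected surface over an algebraically closed field, with numerically trivial canonical class, is a \textit{K3 surface} if $b_2=22$ and an \textit{Enriques surface} if $b_2=10$. A smooth proper variety over a number field $K$ has \textit{everywhere good reduction} if it is the generic fiber of a smooth proper $\cO_K$-scheme.

\begin{lemma}\label{fibers}
Let $W\to S$ be smooth and proper. If its geometric generic fiber is a K3 (resp. Enriques) surface, then so is every geometric fiber.
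\end{lemma}

\begin{proof}
The geometric fibers are connected and have the same Betti numbers, by smooth and proper base change. The line bundle $\omega_{W/S}^{\otimes2}$ is trivial on the generic fiber, so it is represented by a divisor supported on closed fibers. These fibers are integral, so the divisor is pulled back from $S$. Hence $\omega_{W/S}^{\otimes2}$ is trivial on every fiber.
\end{proof}

\subsection*{Involutions fixing a divisor}

The \textit{fixed scheme} of an involution $\iota$ is the equalizer of $\iota$ and the identity. On an invariant affine open $\Spec(B)$, its ideal is generated by the elements $\iota b-b$. The following is the order $2$ case of a criterion of Kir\'aly and L\"utkebohmert \cite{KL}. It does not require $2$ to be invertible.

\begin{lemma}\label{quotient}
Let $W\to S$ be smooth and projective, and let $\iota$ be an $S$-involution whose fixed scheme is an effective Cartier divisor. Then $W\to W/\iota$ is finite flat of degree $2$, and $W/\iota$ is smooth and projective over $S$.
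\end{lemma}

\begin{proof}
The quotient exists and is projective over $S$, and the quotient map is finite. Let $C$ be a local ring of $W/\iota$, let $B$ be the semilocal ring of $W$ above it, and let $I\subset B$ be the ideal of the fixed scheme. If $I=B$, the action is free and $B$ is \'etale of degree $2$ over $C$.

Otherwise some maximal ideal contains $I$, and is therefore $\iota$-stable. Since $\iota$ permutes the maximal ideals transitively, $B$ is local. The principal ideal $I$ is then generated by one of the elements $\delta=\iota y-y$, and $\delta$ is a nonzerodivisor. For $b\in B$, the element $c=(\iota b-b)/\delta$ is invariant, and it is the only invariant element for which $b-cy$ is invariant. Thus $B=C\oplus Cy$.

So $W\to W/\iota$ is finite and faithfully flat, and smoothness over $S$ descends along such a morphism \cite[17.7.7]{EGA}.
\end{proof}

\section{Surfaces attached to a point of order $2$}\label{construction}

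In this section $E/S$ is a smooth elliptic curve, and $\tau\in E[2](S)$ is a section which is disjoint from the zero section.

\subsection*{Two blow-ups}

Let $T\subset E$ be the constant subgroup scheme $\{0,\tau\}$, and put $A=E\times_SE$. On $A$ we have the commuting involutions
\begin{displaymath}
\iota(P,Q)=(-P,-Q),\qquad \sigma(P,Q)=(P+\tau,-Q+\tau).
\end{displaymath}

\begin{definition}
Let $A_1\to A$ be the blow-up of $T\times_ST$. Let $Z\subset A_1$ be the scheme-theoretic closure of $A_K[2]\setminus(T\times T)_K$, and let $A_2\to A_1$ be the blow-up of $Z$. Both centers are stable under $\iota$ and $\sigma$, so these involutions lift to $A_2$. We set
\begin{displaymath}
Y(E,\tau)=A_2/\iota .
\end{displaymath}
\end{definition}

The generic fiber of $A_2$ is the blow-up of $A_K$ along its $2$-torsion. So the generic fiber of $Y(E,\tau)$ is the Kummer K3 surface $\mathrm{Km}(A_K)$. The construction is compatible with isomorphisms of pairs $(E,\tau)$ and with \'etale base change.

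\subsection*{Reduction mod $2$}

\begin{proposition}\label{fixed}
The scheme $Z$ is finite \'etale over $S$, and the fixed scheme of $\iota$ on $A_2$ is an effective Cartier divisor.
\end{proposition}

\begin{proof}
Over $S[1/2]$ the scheme $A[2]$ is \'etale and $A_2$ is its blow-up. Along $A[2]$ there are local coordinates on which $\iota$ acts by $-1$, so the fixed scheme is the exceptional divisor.

Both assertions can be checked after faithfully flat base change. We may therefore assume $S=\Spec(\Lambda)$, where $\Lambda$ is a complete discrete valuation ring with separably closed residue field of characteristic $2$.

\textbf{(a) The involution near the origin.} As relative effective Cartier divisors on $E$ we have $E[2]=T+T'$, with $T'$ of degree $2$ (cf. \cite[\S1.3]{KM}). Translation by $\tau$ preserves $T'$ and has no fixed points. Hence every geometric fiber of $T'$ consists of two distinct points, and $T'$ is \'etale. Thus $T'=\{\mu,\mu+\tau\}$ for a section $\mu$. An elliptic curve in characteristic $2$ has at most two geometric points killed by $2$, so we may take $\mu$ to reduce to the origin.

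In particular, the closed fiber of $A[2]$ is supported on $T\times T$. Translations by $T\times T$ commute with $\iota$ and preserve both centers. It therefore suffices to work over the origin of the closed fiber of $A$.

Let $s$ be a local equation of the zero section of $E$, so that the complete local ring is $\Lambda[\![s]\!]$. Put $a=s(\mu)$, a nonzero element of the maximal ideal of $\Lambda$. The fixed scheme of $-1$ on $E$ is $E[2]$, whose ideal here is $(s(s-a))$. Therefore
\begin{displaymath}
\iota s=s\,(1+h(s)),\qquad h(s)=(s-a)\cdot(\text{unit}).
\end{displaymath}
Let $t$ be the same coordinate on the second factor of $A$. We make the flat base change from $A$ to $\Spec(\Lambda[\![s,t]\!])$. In this ring $1+h(s)$ is a unit. The linear coefficient of $h$ is a unit, so
\begin{displaymath}
h(t)-h(s)=(t-s)\cdot(\text{unit}).
\end{displaymath}

\textbf{(b) The first blow-up.} The two standard charts are $\iota$-stable and symmetric, so consider the chart $t=sw$. There the fixed ideal is generated by $\iota s-s$ and $\iota w-w$. We have
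\begin{align*}
\iota s-s&=s\,(s-a)\cdot(\text{unit}),\\
\iota w-w&=w\,\frac{h(t)-h(s)}{1+h(s)}=s\,w(w-1)\cdot(\text{unit}).
\end{align*}
So the fixed ideal is
\begin{displaymath}
s\cdot\big(s-a,\ w(w-1)\big).
\end{displaymath}
The second factor defines two disjoint sections, with generic points $(s,t)=(a,0)$ and $(a,a)$. In the other chart we get, in the same way, the sections through $(0,a)$ and $(a,a)$. These three sections meet the exceptional line of the closed fiber at $w=0,1,\infty$. They are disjoint, and they make up the part of $Z$ over the origin. Thus $Z$ is \'etale. Away from $Z$ the fixed ideal is $(s)$, which is invertible.

\textbf{(c) The second blow-up.} Fix $\epsilon\in\{0,1\}$, and put $p=s-a$ and $q=w-\epsilon$. By (b), near the section $p=q=0$ we have
\begin{displaymath}
\iota p=p\,(1+s\alpha),\qquad \iota q=q\,(1+s\beta),
\end{displaymath}
where $\alpha$ and $\beta$ are units. The conormal module of this section is free over $\Lambda$ with basis $p,q$. The involution acts on it by $-1$, since the generic point of the section is a $2$-torsion point of $A_K$. Hence $a\alpha\equiv a\beta\equiv-2$ modulo $(p,q)$. As $a\neq0$ and $\Lambda$ is a domain, we obtain
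\begin{displaymath}
\beta-\alpha\in(p,q).
\end{displaymath}
On the chart $q=pr$ of $A_2$, the fixed ideal is generated by the pullback $(sp)$ of the fixed ideal of $A_1$, together with
\begin{displaymath}
\iota r-r=\frac{rs\,(\beta-\alpha)}{1+s\alpha}.
\end{displaymath}
This element lies in $(sp)$, so the fixed ideal is $(sp)$. On the other chart it is $(sq)$, by the same calculation. Both are invertible.
\end{proof}

\subsection*{The Enriques involution}

\begin{proposition}\label{local}
The scheme $Y(E,\tau)$ is smooth and projective over $S$, and $\sigma$ acts freely on it.
\end{proposition}

\begin{proof}
The scheme $A_2$ is obtained from $A$ by two blow-ups along centers which are \'etale over $S$, so it is smooth and projective. The first assertion now follows from Proposition \ref{fixed} and Lemma \ref{quotient}.

A geometric fixed point of $\sigma$ on $Y(E,\tau)$ would lift to a point of $A_2$ fixed by $\sigma$ or by $\sigma\iota$. Its image $(P,Q)$ in $A$ would satisfy $P+\tau=P$ in the first case and $Q+\tau=Q$ in the second. Both are impossible, because $\tau$ is nonzero in every fiber. So the fixed scheme of $\sigma$ is empty.
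\end{proof}

\begin{remark}\label{ample}
We will need a polarization which is part of the construction. Let $\Theta$, $D_1$ and $D_2$ be the pullbacks to $A_2$ of $(0\times E)+(E\times0)$ and of the two exceptional divisors. For all large $k$, and then all large $m$, the divisor $m(k\Theta-D_1)-D_2$ is ample over $S$. Its norm along the finite flat map $A_2\to Y(E,\tau)$ is then an ample line bundle, which we denote $\cL_{k,m}$.
\end{remark}

\section{Gluing along quadratic twists}

From now on $K$ is a number field and $S=\Spec(\cO_K)$. Let $E/K$ be an elliptic curve and $\tau\in E(K)$ a point of order $2$.

For $d\in K^\times$, the quadratic twist $E^d$ comes with an isomorphism $\varphi:E\to E^d$ over $K(\sqrt d)$ whose Galois conjugates are $\pm\varphi$. In particular $\varphi(\tau)$ is a $K$-point of $E^d$, which we again call $\tau$. The maps $\pm(\varphi\times\varphi)$ induce the same map of Kummer surfaces. This map therefore descends to a $\sigma$-equivariant isomorphism over $K$,
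\begin{equation}\label{twist}
\mathrm{Km}(E\times E)\cong\mathrm{Km}(E^d\times E^d).
\end{equation}

\begin{definition}
The pair $(E,\tau)$ is \textit{good up to twist} at a finite place $v$ if some quadratic twist of $E_{K_v}$ has good reduction and $\tau$ has nonzero reduction on that twist. The second condition is automatic when $v\nmid2$.
\end{definition}

\begin{theorem}\label{glue}
Suppose $(E,\tau)$ is good up to twist at every finite place. Then $\mathrm{Km}(E\times E)$ extends to a smooth projective $\cO_K$-scheme $Y$ on which $\sigma$ acts freely. The quotient $X=Y/\sigma$ is smooth and projective, and $Y\to X$ is finite \'etale of degree $2$. The geometric fibers of $Y$ are K3 surfaces and those of $X$ are Enriques surfaces.
\end{theorem}

\begin{proof}
Every square class of $K_v^\times$ contains an element of $K^\times$. So there are a finite cover of $S$ by nonempty affine opens $S_i$ and elements $d_i\in K^\times$ with the following property: $E^{d_i}$ extends to an elliptic curve $E_i/S_i$ on which the closure of $\tau$ is disjoint from the zero section. Put $Y_i=Y(E_i,\tau)$. We identify each generic fiber with $\mathrm{Km}(E\times E)$ by \eqref{twist}.

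We claim that these identifications extend to isomorphisms $Y_i\cong Y_j$ over $S_{ij}=S_i\cap S_j$. Both twists have good reduction over $S_{ij}$. By the N\'eron--Ogg--Shafarevich criterion \cite[Theorem 1]{ST}, the field $K'=K(\sqrt{d_i/d_j})$ is unramified there. So the normalization $S'$ of $S_{ij}$ in $K'$ is finite \'etale over $S_{ij}$. The twisting isomorphism $E^{d_i}_{K'}\cong E^{d_j}_{K'}$ extends over $S'$ by the N\'eron mapping property, and it respects $\tau$. It induces an isomorphism $(Y_i)_{S'}\cong(Y_j)_{S'}$ extending the given one on generic fibers. This isomorphism is Galois equivariant, because it is so on the generic fiber. Hence it descends to $S_{ij}$, proving the claim.

The cocycle condition and compatibility with $\sigma$ can also be checked on the generic fiber. So the $Y_i$ glue to a smooth proper $S$-scheme $Y$, and $\sigma$ acts freely on $Y$ by Proposition \ref{local}.

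To see that $Y$ is projective, choose $k$ and $m$ such that the bundle $\cL_{k,m}$ of Remark \ref{ample} is ample on every $Y_i$. The restrictions of these bundles to $Y_K$ agree over $\overline K$. They therefore agree over $K$, since $\Pic(Y_K)\to\Pic(Y_{\overline K})$ is injective. Extend their common restriction to a line bundle $\cL$ on the regular scheme $Y$. On $Y_i$, the bundles $\cL$ and $\cL_{k,m}$ differ by a vertical divisor, which is pulled back from $S_i$. Thus $\cL$ is ample over $S$.

It follows that $X=Y/\sigma$ is a projective $S$-scheme and that $Y\to X$ is a $\ZZ/(2)$-torsor. In particular $X$ is smooth. Its generic fiber is the quotient of a K3 surface by a free involution in characteristic $0$, so it is an Enriques surface. Lemma \ref{fibers} completes the proof.
\end{proof}

\section{Surfaces over rings of integers}

\subsection*{Curves attached to units}

For a unit $u\in\cO_K^\times$, put $c=1/(u+64)$ and consider
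\begin{displaymath}
E_u:\ y^2+xy=x^3+cx,\qquad \tau=(0,0).
\end{displaymath}
The point $\tau$ has order $2$, and
\begin{displaymath}
\Delta=c^2(1-64c)=\frac{u}{(u+64)^3},\qquad j=\frac{(u+16)^3}{u}.
\end{displaymath}

\begin{theorem}\label{units}
For $u\in\cO_K^\times$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(u+64)\cO_K$ is the square of an ideal;
\item[(ii)] the K3 surface $\mathrm{Km}(E_u\times E_u)$ has everywhere good reduction;
\item[(iii)] the Enriques surface $\mathrm{Km}(E_u\times E_u)/\sigma$ has everywhere good reduction.
\end{enumerate}
When they hold, there are smooth projective models as in Theorem \ref{glue}.
\end{theorem}

\begin{proof}
Assume (i). We show that $(E_u,\tau)$ is good up to twist at every finite place $v$; Theorem \ref{glue} then gives (ii), (iii) and the last assertion.

Suppose $v(u+64)=0$. Then the given equation is integral at $v$ with unit discriminant, and the affine point $\tau$ does not reduce to the origin. Since $u$ is a unit, this covers all places above $2$.

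Suppose $v(u+64)>0$, so that $v\nmid2$. By (i) we can choose $d\in K^\times$ with $2v(d)=v(u+64)$. The twist $E_u^d$ has the equation
\begin{displaymath}
y^2=x^3+\frac d4\,x^2+cd^2x .
\end{displaymath}
Here $cd^2$ is a unit at $v$. So the equation is integral at $v$, and its discriminant $u\,(cd^2)^3$ is a unit.

Now assume that (i) fails, so that $v(u+64)$ is odd for some $v$. Then $v(\Delta)$ is odd, and $K(E_u[2])=K(\sqrt\Delta)$ is ramified at $v$. Write $E_u[2](\overline K)=\{0,\tau,\mu,\mu+\tau\}$. Some element $\gamma$ of an inertia group at $v$ exchanges $\mu$ and $\mu+\tau$.

The geometric Kummer surface contains sixteen disjoint $(-2)$-curves indexed by $E_u[2]^2$, and $\sigma$ permutes them by adding $(\tau,\tau)$. Their images are eight disjoint $(-2)$-curves on the Enriques surface. The element $\gamma$ sends the curve indexed by $(\mu,0)$ to the curve indexed by $(\mu+\tau,0)$, and these are different curves on both surfaces. Disjoint $(-2)$-curves have different cohomology classes. So for $v\nmid\ell$ the group $H^2(-,\QQ_\ell(1))$ of each surface is ramified at $v$. By smooth and proper base change, (ii) and (iii) both fail.
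\end{proof}

\begin{proof}[Proof of \ref{intromain}]
Take $u=-1$. Then $u+64=3^2\cdot7$, so condition (i) of Theorem \ref{units} says that $7\cO_K$ is the square of an ideal.
\end{proof}

Taking $u=1$ gives the same conclusion whenever $65\cO_K$ is the square of an ideal.

\begin{example}\label{explicit}
Let $u=-1$. The twist of $E_u$ by $84$ is $y^2=f(x)$, where $f(x)=x^3+21x^2+112x$. So the generic fiber of $Y$ is the minimal smooth projective model of
\begin{displaymath}
w^2=f(x)f(z),
\end{displaymath}
and the Enriques involution is
\begin{displaymath}
\sigma(x,z,w)=\Big(\frac{112}{x},\ \frac{112}{z},\ -\frac{112^2\,w}{x^2z^2}\Big).
\end{displaymath}
Over $R=\ZZ[\frac{1+\sqrt{-7}}2]$, two charts suffice in the proof of Theorem \ref{glue}. They come from the elliptic curves
\begin{align*}
y^2+xy&=x^3+\tfrac1{63}\,x &&\text{over } R[1/21],\\
y^2&=x^3+\tfrac{3\sqrt{-7}}4\,x^2-x &&\text{over } R[1/2],
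\end{align*}
which have discriminants $-63^{-3}$ and $1$.
\end{example}

\subsection*{The smallest field}

We use two published results.
\begin{itemize}
\item If $K$ is $\QQ$, $\QQ(\sqrt{-3})$, $\QQ(\sqrt{-1})$ or $\QQ(\sqrt5)$, then the generic fiber of every smooth proper $\cO_K$-scheme has $h^{2,0}=0$ (\cite{A}; for $\QQ$ also \cite{F2}).
\item No nonzero abelian variety over $\QQ(\zeta_7)$ has everywhere good reduction (\cite{Sc}).
\end{itemize}

\begin{theorem}[Restatement of \ref{introsmallest}]\label{smallest}
Let $R=\ZZ[\frac{1+\sqrt{-7}}2]$. For every $n\geq1$ there is a smooth projective $R$-scheme whose complex fiber is an irreducible symplectic variety of dimension $2n$, a K3 surface if $n=1$. Over no other number field of absolute discriminant at most $7$ does a smooth proper variety with $h^{2,0}\neq0$ have everywhere good reduction. Moreover, $R$ carries a smooth projective surface whose complex fiber has fundamental group $\ZZ/(2)$, and it carries no nonzero abelian scheme.
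\end{theorem}

\begin{proof}
Let $Y\to X$ be given by Theorem \ref{intromain} over $R$. The relative Hilbert scheme of $n$ points on $Y/R$ is smooth and projective \cite{Fo}, and its complex fiber is irreducible symplectic \cite{B}. In particular it has $h^{2,0}=1$.

By Minkowski's bound, a number field of degree at least $3$ has absolute discriminant greater than $7$. So the fields of absolute discriminant at most $7$ are $\QQ(\sqrt{-7})$ and the four fields listed above. This proves the second assertion.

Finally, the complex fiber of $X$ is an Enriques surface, so its fundamental group is $\ZZ/(2)$. A nonzero abelian scheme over $R$ would give one over $\ZZ[\zeta_7]\supset R$.
\end{proof}

\subsection*{Other imaginary quadratic fields}

The curve $E_{-1}$ has complex multiplication by $R$, and $2$ splits in $R$. These two facts account for the example, as the following generalization shows.

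\begin{corollary}
Let $F$ be an imaginary quadratic field in which $2$ splits, and let $H$ be its Hilbert class field. Then there is a smooth projective Enriques surface over $\cO_H$ with an \'etale K3 double cover. Consequently there is a smooth projective $\cO_F$-scheme whose complex fiber is a product of $[H:F]$ Enriques surfaces, and another whose complex fiber is a product of $[H:F]$ K3 surfaces.
\end{corollary}

\begin{proof}
Choose $E/H$ with $\mathrm{End}_H(E)=\cO_F$. The module $E[2]$ is free of rank $1$ over $\cO_F/2\cong\FF_2\times\FF_2$. It has a unique generator $\tau$, which is therefore $H$-rational.

Let $v$ be a finite place of $H$. By \cite[Theorem 6]{ST}, inertia at $v$ acts on the Tate module $T_\ell E$, for $v\nmid\ell$, through a character of the local unit group with values in $\cO_F^\times=\{\pm1\}$. This character extends to a quadratic character of $H_v^\times$, and the corresponding twist of $E$ has good reduction. If $v\mid2$, the reduction is ordinary by Deuring's criterion, since $2$ splits in $F$. The kernel of reduction is then a proper $\cO_F$-submodule of $E[2]$, so it does not contain $\tau$. Thus Theorem \ref{glue} applies.

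For the second assertion, take Weil restrictions along the finite \'etale morphism $\Spec(\cO_H)\to\Spec(\cO_F)$.
\end{proof}

\begin{question}
Is there an Enriques surface with everywhere good reduction over $\QQ(\sqrt5)$? By Abrashkin's theorem its K3 cover could not extend to an \'etale cover of the model, so it cannot be obtained from Theorem \ref{glue}.
\end{question}

\end{document}
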